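\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}

\title{A short proof of the delocalized APS index theorem\\ for Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Zenobi's delocalized Atiyah--Patodi--Singer index theorem for Lie groupoids. The two classes compared by the theorem are represented by one loop of unitaries, run in opposite directions. The only geometric input is a norm estimate on a collar. The proof uses no KK-theory, no completely positive liftings and no amenability of the $b$-groupoid. An independent last section proves Zenobi's theorem on wrong-way functoriality, by writing the lower shriek map as a zig-zag of morphisms of extensions.
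\end{abstract}

\noindent Mathematics Subject Classification: 22A22, 46L80, 19K56.

\section*{Introduction}

The delocalized APS index theorem relates the index of an elliptic operator on a manifold with boundary to the $\varrho$-class of its boundary operator. For Galois coverings it is due to Piazza and Schick \cite{PS} in even dimensions and to Xie and Yu \cite{XY} in general. Zeidler \cite{Ze} derived it from a partitioned manifold theorem, and Lyko \cite{Ly} recently approached it through relative K-homology. These proofs use coarse or localization algebras. Zenobi \cite[Theorem 3.6]{Z} formulated and proved a version for an arbitrary Lie groupoid transverse to the boundary, which was applied to singular spaces in \cite{PZ}. That version is the subject of this note.

Let $G$ be such a groupoid over a manifold $W$. Let $P$ be an elliptic operator on its $b$-groupoid, and let $P^\partial_t$ be a path from the boundary operator to an invertible one. These data determine
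\begin{itemize}
\item an index $\Ind(P,P^\partial_t)$ in the K-theory of $B=C^*_r(G_{|\mathring W})$;
\item a class $\varrho(P^\partial_t)$ in the K-theory of $C=C^*_r((G_{|\partial W})^\circ_{ad}\times\RR)$.
\end{itemize}
Connecting maps $\partial_B$ and $\partial_C$ carry both classes to the K-theory of $C^*_r((G_{|\mathring W})^\circ_{ad})$, and the theorem states that
\[
\partial_C\big(\varrho(P^\partial_t)\big)=-\partial_B\big(\Ind(P,P^\partial_t)\big).
\]

\subsubsection*{One loop, two directions}

The data are encoded by a path of projections $p(t)$, where $t\in[0,1]$ is the adiabatic parameter. The endpoint $p(1)$ represents the index, and the restriction of the path to $\partial W$ represents the $\varrho$-class. Make the path constant for $t\geq\frac12$, and let $e$ be its scalar part. To compute $\partial_C$, one lets the path descend linearly from $p(1)$ to $e$ on $[\frac12,1]$ and exponentiates. To compute $\partial_B$, one exponentiates the linear ascent from $e$ to $p(1)$. The two loops are reverses of each other, and this is the formula.

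\subsubsection*{Earlier work}

To our knowledge the proof in \cite{Z} is the only one in this generality. It has three stages. Amenability of the Monthubert groupoid and a tensor product decomposition give a semisplit boundary extension. A lifting lemma of Cuntz and Skandalis then gives the KK-equivalence that defines the index. Finally, a lemma on five extensions attached to two ideals gives the formula. We replace the first stage by a norm estimate (Lemma \ref{collar}), the second by inspection of a kernel (Lemma \ref{kernels}), and the third by the loop above (Proposition \ref{loop}). The last stage is already short in \cite{Z}, so most of the saving is in the first two. The loop also gives an explicit representative for both sides.

The statements and definitions are Zenobi's, but none of his results is used. The $b$-groupoid is due to Monthubert \cite{Mo}, and the noncommutative tangent space that carries the symbol appears in \cite{CLM}. The product structure on a collar is known, see \cite{DS1} and \cite[Remark 1.12]{Z}. Extending a boundary operator by translation invariance and cutting it off is a classical device of the $b$-calculus \cite{Me}; a cut-off section also occurs in \cite[Lemma 1.17]{Z}, where it comes from nuclearity. Connecting maps and indices for general closed saturated subsets are studied by Debord and Skandalis \cite[Section 3]{DS2}. The K-theory we use is textbook material.

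\subsubsection*{Wrong-way functoriality}

The other principal theorem of \cite{Z}, Theorem 2.24, says that a lower shriek map extending that of Connes and Skandalis \cite{CS} is compatible with the adiabatic exact sequences. We prove it in Section \ref{wrong}, on which nothing else depends. There we keep Zenobi's double deformation and simplify only the verification: all the squares are treated at once, and no homotopy of pull-back groupoids is needed. Push-forward maps defined by iterated deformations are developed axiomatically in \cite{CK}.

\section{Groupoids and their C*-algebras}

\subsection{Restrictions}

Lie groupoids are second countable and have Hausdorff unit spaces; the space of arrows need not be Hausdorff. We allow their restrictions to closed saturated subsets, so unit spaces may have boundaries or corners. For $Z\subset\cH^{(0)}$ we put $\cH_{|Z}=r^{-1}(Z)\cap s^{-1}(Z)$. We write $C_c^\infty(\cH)$ for the convolution algebra of half-densities and $\lambda_x$ for its regular representation on the $s$-fibre over $x$. The reduced norm is $\|f\|=\sup_x\|\lambda_x(f)\|$.

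We use two standard facts, see \cite{Re,HS,DL}.
\begin{itemize}
\item[(F1)] For $U\subset\cH^{(0)}$ open, extension by zero embeds $C^*_r(\cH_{|U})$ in $C^*_r(\cH)$. The image is an ideal if $U$ is saturated.
\item[(F2)] For $Z\subset\cH^{(0)}$ closed and saturated, with complement $U$, the sequence of full C*-algebras
\[
0\to C^*(\cH_{|U})\to C^*(\cH)\to C^*(\cH_{|Z})\to0
\]
is exact.
\end{itemize}
Passing to reduced quotients in (F2) has three consequences. The restriction $C^*_r(\cH)\to C^*_r(\cH_{|Z})$ is onto. Every $f\in C_c^\infty(\cH)$ that vanishes over $Z$ lies in $C^*_r(\cH_{|U})$. The reduced sequence is exact whenever $C^*(\cH_{|Z})=C^*_r(\cH_{|Z})$.

\subsection{The adiabatic groupoid}

The adiabatic groupoid
\[
\cH_{ad}=\fA\cH\times\{0\}\ \sqcup\ \cH\times(0,1]\ \rightrightarrows\ \cH^{(0)}\times[0,1]
\]
is the deformation to the normal cone of the units in $\cH$. Its restriction to $t<1$ is denoted by $\cH^\circ_{ad}$. By Fourier transform, the full and reduced algebras of the vector bundle $\fA\cH$ both equal $C_0(\fA^*\cH)$. Hence
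\begin{equation}\label{ad}
0\to C_0\big((0,1],C^*_r(\cH)\big)\to C^*_r(\cH_{ad})\to C_0(\fA^*\cH)\to0
\end{equation}
is exact. Continuous functions of $t$ are central multipliers of $C^*_r(\cH_{ad})$. An element $a$ of this algebra is determined by its values $a(t)$, $t\in[0,1]$, and $t\mapsto a(t)\in C^*_r(\cH)$ is norm continuous on $(0,1]$.

\subsection{The $b$-groupoid}

Let $G\rightrightarrows\hat W$ be a Lie groupoid. Let $W=\{\nu\geq0\}\subset\hat W$ be a manifold with boundary, with defining function $\nu$. Assume that $\partial W$ is transverse to $G$, which means that $d\nu\circ dr$ is non-zero on $\fA_xG$ for each $x\in\partial W$. The $b$-groupoid is
\[
G(W,\partial W)=\{(\gamma,\alpha)\in G_{|W}\times\RR\ :\ \nu(r\gamma)=e^\alpha\nu(s\gamma)\}\rightrightarrows W .
\]
The boundary is saturated for it. Its restriction to $\mathring W$ is $G_{|\mathring W}$, and its restriction to $\partial W$ is $G_{|\partial W}\times\RR$.

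\begin{lemma}\label{collar}
The following sequence is exact:
\[
0\to C^*_r(G_{|\mathring W})\to C^*_r(G(W,\partial W))\to C^*_r(G_{|\partial W}\times\RR)\to0 .
\]
\end{lemma}

\begin{proof}
Put $\cG=G(W,\partial W)$. By transversality there is a section $\xi$ of $\fA G$ with $d\nu(dr(\xi))=1$ near $\partial W$. For $x\in\partial W$, let $g(x,v)\in s^{-1}(x)$ be the integral curve of the right-invariant extension of $\xi$ that starts at the unit $x$. Then $r\circ g$ identifies a neighbourhood $U$ of $\partial W\times\{0\}$ in $\partial W\times[0,\infty)$ with a collar of $W$, on which $\nu(x,v)=v$. The arrows of $\cG_{|U}$ have the unique form
\[
(\eta,\alpha,v):=\big(g(r\eta,e^\alpha v)\,\eta\,g(s\eta,v)^{-1},\ \alpha\big),\qquad(\eta,\alpha)\in\cG_{|\partial W},
\]
with source $(s\eta,v)\in U$ and range $(r\eta,e^\alpha v)\in U$. Forgetting $v$ is a homomorphism $\cG_{|U}\to\cG_{|\partial W}$. It maps the $s$-fibre over $(x,v)$ diffeomorphically onto an open subset of the $s$-fibre over $x$.

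Choose a smooth $\chi\colon U\to[0,1]$, equal to $1$ on $\partial W$, whose support is proper over $\partial W$. Extend $f\in C_c^\infty(\cG_{|\partial W})$ to $\tilde f\in C_c^\infty(\cG_{|U})$ by
\[
\tilde f(\eta,\alpha,v)=\chi(r\eta,e^\alpha v)\,f(\eta,\alpha)\,\chi(s\eta,v).
\]
Then $\lambda_{(x,v)}(\tilde f)=m\lambda_x(f)m$, where $m$ is multiplication by $(\eta,\alpha)\mapsto\chi(r\eta,e^\alpha v)$. Therefore $\|\tilde f\|\leq\|f\|$.

Now let $a\in C^*_r(\cG)$ restrict to zero on $\partial W$. Choose $a'\in C_c^\infty(\cG)$ with $\|a-a'\|<\varepsilon$, and let $f$ be its restriction to $\partial W$, so that $\|f\|<\varepsilon$. The function $a'-\tilde f$ vanishes over $\partial W$, so it lies in $C^*_r(G_{|\mathring W})$. It is within $2\varepsilon$ of $a$. Hence $a\in C^*_r(G_{|\mathring W})$.
\end{proof}

\section{Secondary invariants and the index formula}

\subsection{The index and the $\varrho$-class}

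Lemma \ref{collar} is all that we need to know about the $b$-groupoid. So let $\cG\rightrightarrows W$ be any Lie groupoid and $F\subset W$ a closed saturated subset. Put $\mathring\cG=\cG_{|W\setminus F}$, $E=C^*_r(\cG)$ and $B=C^*_r(\mathring\cG)$, and assume that
\begin{equation}\label{hyp}
0\to B\to E\to C^*_r(\cG_{|F})\to0\quad\text{is exact.}
\end{equation}
We name the reduced algebras of four restrictions of $\cG_{ad}$:
\[
\begin{array}{ll}
A\ \text{ over }\ (W\times[0,1])\setminus(F\times\{1\}),\qquad & C\ \text{ over }\ F\times[0,1),\\[3pt]
T\ \text{ over }\ (W\times\{0\})\cup(F\times[0,1)), & J\ \text{ over }\ (W\setminus F)\times[0,1).
\end{array}
\]
There are restriction maps $A\to T\to C$ and an evaluation $\ev_1\colon A\to B$.

\begin{lemma}\label{kernels}
The following sequences are exact:
\begin{gather}
0\to J\to C^*_r(\mathring\cG_{ad})\xrightarrow{\ \ev_1\ }B\to0,\label{seqB}\\
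0\to J\to C^*_r(\cG^\circ_{ad})\to C\to0,\label{seqC}\\
0\to C_0((0,1],B)\to A\to T\to0.\label{seqT}
\end{gather}
\end{lemma}

\begin{proof}
Only exactness in the middle needs an argument. Let $a$ lie in the kernel of one of the three quotient maps. Then $a(0)$ vanishes over $F$, and $a(t)\in B$ for $0<t\leq1$ by \eqref{hyp}. In \eqref{seqT} we have $a(0)=0$, so $a\in C_0((0,1],B)$ by \eqref{ad}. In the other two cases $a(1)=0$. Choose $b\in J$ with $b(0)=a(0)$. Then $a-b\in C_0((0,1),B)\subset J$.
\end{proof}

Let $\partial_B\colon K_*(B)\to K_{*+1}(J)$ and $\partial_C\colon K_*(C)\to K_{*+1}(J)$ be the connecting maps of \eqref{seqB} and \eqref{seqC}. The ideal in \eqref{seqT} is contractible, so $K_*(A)\to K_*(T)$ is an isomorphism.

\begin{definition}
For $x\in K_*(T)$, let $\tilde x\in K_*(A)$ be its unique lift and put $\Ind(x)=(\ev_1)_*\tilde x\in K_*(B)$. Write $x_{|F}\in K_*(C)$ for the restriction of $x$.
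\end{definition}

We recall how operators give such classes \cite[Definition 3.4]{Z}. Take $\cG=G(W,\partial W)$ and $F=\partial W$, with $W$ compact. Dividing the real coordinate by $t$ identifies $C$ with $C^*_r((G_{|\partial W})^\circ_{ad}\times\RR)$. Let $P$ be an elliptic pseudodifferential $\cG$-operator, and let $P^\partial_t$ be a path of elliptic operators from its boundary operator $P^\partial$ to an invertible one.
\begin{itemize}
\item The adiabatic deformation of $P^\partial$, followed by this path, is a cycle over $C$. Its class is $\varrho(P^\partial_t)$.
\item At $t=0$ this cycle is the restriction to $\partial W$ of the symbol of $P$. The two glue to a cycle over $T$, whose class is denoted by $[P^{\mathcal T}_{ad}]$.
\end{itemize}
By definition,
\begin{equation}\label{defs}
\varrho(P^\partial_t)=[P^{\mathcal T}_{ad}]_{|\partial W},\qquad\Ind(P,P^\partial_t)=\Ind\big([P^{\mathcal T}_{ad}]\big).
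\end{equation}

\subsection{The formula}

We write $D^+$ for the algebra $D$ with a unit adjoined. Recall the formula for the even connecting map of an extension $0\to I\to D\to Q\to0$ \cite[Section 9.3]{Bl}. If $p\in M_n(Q^+)$ is a projection with scalar part $e\in M_n(\CC)$, and $h\in M_n(D^+)$ is a self-adjoint lift of $p$, then $[p]-[e]$ is sent to $[\exp(2\pi ih)]\in K_1(I)$.

\begin{proposition}\label{loop}
Assume \eqref{hyp}. Then $\partial_C(x_{|F})=-\partial_B(\Ind(x))$ for every $x\in K_*(T)$.
\end{proposition}

\begin{proof}
Multiplying $\cG$ and $F$ by the space $\RR$ suspends all the algebras, so it suffices to treat $K_0$. Write $\tilde x=[p]-[e]$, where $p\in M_n(A^+)$ is a projection with scalar part $e$.

We may assume that $p(t)=p(1)$ for $t\geq\frac12$. Indeed, let $\ell\colon[0,1]\to[0,1]$ be continuous, increasing, equal to the identity on $[0,\frac14]$ and equal to $1$ on $[\frac12,1]$. Put $\ell_\sigma=(1-\sigma)\id+\sigma\ell$. The differences $p\circ\ell_\sigma-p$ form a continuous path in $M_n(C_0((0,1),E))\subset M_n(A)$. So $p\circ\ell_\sigma$ is a homotopy of projections from $p$ to $p\circ\ell$.

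Let $\phi(t)=\min(1,2-2t)$, and consider the self-adjoint elements
\[
h=e+\phi\,(p-e),\qquad k=e+(1-\phi)(p-e).
\]
Since $p$ is constant on the support of $1-\phi$, the element $k-e$ equals $(1-\phi)(p(1)-e)$. It has entries in $C_0((0,1],B)$, and $k(1)=p(1)$. Thus $k$ lifts $p(1)$ in \eqref{seqB}. The element $h-e$ has entries in $C^*_r(\cG^\circ_{ad})$, and $p-h=k-e$ vanishes over $F$. Thus $h$ lifts $p_{|F}$ in \eqref{seqC}. It follows that
\[
\partial_B(\Ind(x))=[\exp(2\pi ik)],\qquad\partial_C(x_{|F})=[\exp(2\pi ih)].
\]
For $t\leq\frac12$, both $h(t)=p(t)$ and $k(t)=e$ are projections, so both exponentials equal $1$. For $t\geq\frac12$ we have $h(t)=k(\frac32-t)$. The two unitaries are therefore the same based loop in $U_n(B^+)$, run in opposite directions. Their classes are opposite in $K_1(C_0((\frac12,1),B))$, and hence in $K_1(J)$.
\end{proof}

\begin{theorem}[Delocalized APS index theorem, {\cite[Theorem 3.6]{Z}}]\label{APS}
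Let $G$ be a Lie groupoid over a compact manifold with boundary $W$, transverse to $\partial W$. Let $P$ be an elliptic pseudodifferential $G(W,\partial W)$-operator, and let $P^\partial_t$ be a path of elliptic operators from $P^\partial$ to an invertible operator. Then, in either parity,
\[
\partial_C\big(\varrho(P^\partial_t)\big)=-\partial_B\big(\Ind(P,P^\partial_t)\big)\quad\text{in }K_{*+1}\big(C^*_r((G_{|\mathring W})^\circ_{ad})\big).
\]
\end{theorem}

\begin{proof}
Lemma \ref{collar} gives \eqref{hyp}. Apply Proposition \ref{loop} to $x=[P^{\mathcal T}_{ad}]$ and use \eqref{defs}.
\end{proof}

\begin{remark}
The loop $\exp(2\pi ik)$ is the image of $[p(1)]-[e]$ under the connecting map of the cone $C_0((\frac12,1],B)\to B$, which is the Bott map. So the proof also shows that $\partial_B$ is the Bott isomorphism followed by the inclusion $C_0((0,1),B)\subset J$.
\end{remark}

\begin{remark}
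Lemma \ref{collar} and Proposition \ref{loop} do not require $W$ to be compact. The proposition applies to any closed saturated $F$ that satisfies \eqref{hyp}, for instance when $\cG_{|F}$ is amenable. For full C*-algebras \eqref{hyp} is (F2), and the same proof gives the formula for every $F$.
\end{remark}

\section{Wrong-way functoriality}\label{wrong}

\subsection{Ladders}

Call a \emph{ladder} between two semisplit extensions of separable C*-algebras a triple of KK-classes, one for each term, that intertwines the inclusions, the quotient maps and the connecting elements in $KK^1$. A ladder induces a commutative diagram of long exact sequences. Ladders can be composed, and they can be inverted when all three classes are invertible. We need the following standard facts.
\begin{itemize}
\item[(K1)] A morphism of semisplit extensions defines a ladder, and there are long exact sequences in both variables of KK \cite{Sk,Bl}. By the five lemma, if two components of the morphism are KK-equivalences, so is the third. We then call it an \emph{equivalence}.
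\item[(K2)] An extension with nuclear quotient is semisplit \cite{CE}. An amenable groupoid has a nuclear C*-algebra, and its full and reduced norms agree. Measurewise amenability, which suffices for this, is preserved by Morita equivalence and can be checked separately on an open saturated set and its complement \cite{AR}.
\item[(K3)] The inclusion of a full corner is a KK-equivalence \cite{Bl}. A crossed product $D\rtimes\RR^n$ is KK-equivalent to $D$, with a shift of degree by $n$ \cite{FS}.
\end{itemize}

A \emph{scale} on a groupoid $\cH$ is a continuous invariant function $\tau\colon\cH^{(0)}\to[0,1]$ such that $\cH_{|\tau=0}$ is amenable. By (F2) and (K2) it gives a semisplit extension
\begin{equation}\label{scale}
0\to C^*_r(\cH_{|0<\tau<1})\to C^*_r(\cH_{|\tau<1})\to C^*_r(\cH_{|\tau=0})\to0 .
\end{equation}
For $G_{ad}$ with the scale $t$, this is the adiabatic extension of $G$. Open inclusions and restrictions to closed saturated subsets induce morphisms of the extensions \eqref{scale}.

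For $f\colon Y\to X$ transverse to $G\rightrightarrows X$, let
\[
G^f_f=\{(y,\gamma,y')\ :\ f(y)=r\gamma,\ f(y')=s\gamma\}
\]
be the pull-back groupoid. The algebras of $G^f_f$ and $G$ are corners in that of the linking groupoid $G^{f\sqcup\id}_{f\sqcup\id}$, and the second corner is full. If $i$ and $j$ are the two inclusions, the Morita class is $\mu_f=[i]\otimes[j]^{-1}\in KK(C^*_r(G^f_f),C^*_r(G))$.

\subsection{Submersions}

Let $f\colon Y\to X$ be a submersion, $H=G^f_f$ and $\bar f=f\times\id_{[0,1]}$. Following \cite{Z}, form
\[
\cL=\big((G_{ad})^{\bar f}_{\bar f}\big)_{ad}\rightrightarrows Y\times[0,1]_t\times[0,1]_u ,
\]
where $u$ is the second adiabatic parameter. Its restrictions are
\[
\begin{array}{ll}
H_{ad}\times(0,1]_t\ \text{ over }t>0, & ((\fA G)^f_f)_{ad}\ \text{ over }t=0,\\[3pt]
(G_{ad})^{\bar f}_{\bar f}\times(0,1]_u\ \text{ over }u>0,\qquad & \text{a vector bundle over }u=0 .
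\end{array}
\]
The last one is a bundle on $Y\times[0,1]$, so it is isomorphic to $\fA H\times[0,1]$. By (K2), the product $\tau=tu$ is a scale on $\cL$. Let $\cM$ be the linking groupoid of $G_{ad}$ and $\bar f$, with the scale $t$. We obtain a zig-zag of morphisms between the extensions \eqref{scale} of five groupoids:
\begin{equation}\label{zigzag}
H_{ad}\xleftarrow{\ t=1\ }\cL\xrightarrow{\ u=1\ }(G_{ad})^{\bar f}_{\bar f}\xrightarrow{\ i\ }\cM\xleftarrow{\ j\ }G_{ad}.
\end{equation}

\begin{lemma}\label{subm}
The two backward arrows in \eqref{zigzag} are equivalences. The resulting ladder from the adiabatic extension of $H$ to that of $G$ is $\mu_f\otimes1_{C_0(0,1)}$ on the ideals.
\end{lemma}

\begin{proof}
The arrow $j$ is the inclusion of a full corner on all three terms.

The ideal attached to $\cL$ is $C_0(\{0<tu<1\})\otimes C^*_r(H)$. The map $(\tau,\sigma)\mapsto(\tau^\sigma,\tau^{1-\sigma})$ identifies $(0,1)\times[0,1]$ with this region, and its two ends with the edges $t=1$ and $u=1$. So on the ideals the first two arrows are homotopy equivalences, and they are homotopic to each other. This gives the last assertion.

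On the quotients, the kernel of the first arrow has the cone over $\{t=0,\ u>0\}$ as an ideal, with quotient the cone over $\{u=0,\ t<1\}$. It is KK-contractible, so the first arrow is an equivalence by (K1) and (K2).
\end{proof}

The other two components of this ladder are, by definition, the classes $f^{ad}_!$ and $df_!$ of \cite{Z}.

\begin{lemma}\label{thom}
If $f$ is the projection of a vector bundle, then all the arrows in \eqref{zigzag} are equivalences.
\end{lemma}

\begin{proof}
Since $f$ is onto, $i$ is the inclusion of a full corner. It remains to treat the arrow $u=1$ on the quotients. Its kernel has the cone over $\{u=0,\ t>0\}$ as an ideal, with quotient
\[
R=C^*_r\big(((\fA G)^f_f)^\circ_{ad}\big).
\]
Cover $X$ by finitely many open sets on which $Y$ and $\fA G$ are trivial, of ranks $n$ and $m$. This gives a finite filtration of $R$ with subquotients
\[
C_0(Z\times\RR^m)\otimes\big(C_0(\RR^n\times[0,1))\rtimes\RR^n\big),\qquad w\cdot(z,u)=(z+uw,u),
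\]
where $Z\subset X$ is locally closed. They are nuclear, and they are KK-contractible by (K3), because $C_0(\RR^n\times[0,1))$ is a cone. Hence $R$ and the kernel are KK-contractible.
\end{proof}

\begin{remark}
The proof of \cite[Proposition 2.17]{Z} treats $(\fA G)^f_f$ as a vector bundle. As a groupoid it contains the pair groupoids of the fibres of $Y$, which is why we use the Connes--Thom equivalence at this point.
\end{remark}

\subsection{Transverse maps}

Let $\psi\colon Y\to X$ be transverse to $G$, and put $H=G^\psi_\psi$. Let $\pi\colon N=\psi^*\fA G\to Y$ be the bundle projection. Fix a tubular neighbourhood of the units in $G$, parametrized by $\fA G$ along the $s$-fibres. It identifies $N$ with an open subset of $G\times_{s,\psi}Y$. Each $n\in N$ thus determines an arrow $\theta(n)$ with source $\psi\pi(n)$.

The map $\kappa=r\circ\theta\colon N\to X$ is a submersion. Indeed, $(\gamma,y)\mapsto r\gamma$ is submersive at the points where $\gamma$ is a unit, by transversality. It is submersive at the other points by left translation along a local bisection. Conjugation gives an isomorphism
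\[
c\colon H^\pi_\pi=G^{\psi\pi}_{\psi\pi}\longrightarrow G^\kappa_\kappa,\qquad(n,\gamma,n')\mapsto\big(n,\theta(n)\gamma\theta(n')^{-1},n'\big),
\]
and hence an isomorphism of adiabatic extensions. The classes of \cite[Definition 2.19 and Theorem 2.24]{Z} are
\[
\psi^{ad}_!=(\pi^{ad}_!)^{-1}\otimes[c]\otimes\kappa^{ad}_!,\qquad d\psi_!=(d\pi_!)^{-1}\otimes[c]\otimes d\kappa_! .
\]
In \cite{Z} the conjugating arrows are obtained by lifting the homotopy $r(\theta(\sigma n))$, $\sigma\in[0,1]$, to $G$. Our choice is the lift $\theta(\sigma n)$, and the proof below works for any other.

\begin{theorem}[{\cite[Theorem 2.24]{Z}}]
The triple $(\mu_\psi\otimes1,\psi^{ad}_!,d\psi_!)$ is a ladder. That is, the diagram
\[
\begin{array}{ccccccc}
\cdots\to&K_*(C^*_r(H\times(0,1)))&\to&K_*(C^*_r(H^\circ_{ad}))&\to&K_*(C^*_r(\fA H))&\to\cdots\\[3pt]
&\downarrow{\scriptstyle\mu_\psi}&&\downarrow{\scriptstyle\psi^{ad}_!}&&\downarrow{\scriptstyle d\psi_!}&\\[3pt]
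\cdots\to&K_*(C^*_r(G\times(0,1)))&\to&K_*(C^*_r(G^\circ_{ad}))&\to&K_*(C^*_r(\fA G))&\to\cdots
\end{array}
\]
commutes, and it does so already at the level of KK-classes.
\end{theorem}

\begin{proof}
The ladder of $\pi$ is invertible by Lemma \ref{thom}. Compose its inverse with the ladders of $c$ and $\kappa$. The result is a ladder whose last two components are $\psi^{ad}_!$ and $d\psi_!$. By Lemma \ref{subm}, its first component is the suspension of $\mu_\pi^{-1}\otimes[c]\otimes\mu_\kappa$.

The isomorphism $c$ extends, by the identity on $G$, to the linking groupoids of $\psi\pi$ and $\kappa$. So $[c]\otimes\mu_\kappa=\mu_{\psi\pi}$. Now pull $G$ back to $N\sqcup Y\sqcup X$, and let $i_N,i_Y,i_X$ be the inclusions of the three corners. Then
\[
\mu_\pi\otimes[i_Y]=[i_N],\qquad\mu_\psi\otimes[i_X]=[i_Y],\qquad\mu_{\psi\pi}\otimes[i_X]=[i_N].
\]
Since $[i_X]$ is invertible, $\mu_{\psi\pi}=\mu_\pi\otimes\mu_\psi$. The first component is therefore $\mu_\psi\otimes1$.
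\end{proof}

\begin{remark}
The theorem holds for every choice of tubular neighbourhood. Independence of that choice and the composition law for $\psi^{ad}_!$ are separate results of \cite{Z}, which we neither use nor reprove.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AR} C. Anantharaman-Delaroche and J. Renault. \emph{Amenable groupoids}. Monographies de L'Enseignement Math\'ematique 36, Geneva, 2000.

\bibitem{Bl} B. Blackadar. \emph{K-theory for operator algebras}. Second edition, Cambridge University Press, 1998.

\bibitem{CK} P. Carrillo Rouse and Q. Karegar Baneh Kohal. Gysin maps and wrong way functoriality via geometric deformation groupoids. arXiv:2605.03584.

\bibitem{CLM} P. Carrillo Rouse, J.-M. Lescure and B. Monthubert. A cohomological formula for the Atiyah--Patodi--Singer index on manifolds with boundary. \emph{J. Topol. Anal.} 6 (2014), 27--74.

\bibitem{CE} M.-D. Choi and E. G. Effros. The completely positive lifting problem for C*-algebras. \emph{Ann. of Math.} 104 (1976), 585--609.

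\bibitem{CS} A. Connes and G. Skandalis. The longitudinal index theorem for foliations. \emph{Publ. Res. Inst. Math. Sci.} 20 (1984), 1139--1183.

\bibitem{DL} C. Debord and J.-M. Lescure. Index theory and groupoids. In \emph{Geometric and topological methods for quantum field theory}, Cambridge University Press, 2010, 86--158.

\bibitem{DS1} C. Debord and G. Skandalis. Stability of Lie groupoid C*-algebras. \emph{J. Geom. Phys.} 105 (2016), 66--74.

\bibitem{DS2} C. Debord and G. Skandalis. Blowup constructions for Lie groupoids and a Boutet de Monvel type calculus. arXiv:1705.09588.

\bibitem{FS} T. Fack and G. Skandalis. Connes' analogue of the Thom isomorphism for the Kasparov groups. \emph{Invent. Math.} 64 (1981), 7--14.

\bibitem{HS} M. Hilsum and G. Skandalis. Morphismes K-orient\'es d'espaces de feuilles et fonctorialit\'e en th\'eorie de Kasparov. \emph{Ann. Sci. \'Ecole Norm. Sup.} 20 (1987), 325--390.

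\bibitem{Ly} M. Lyko. A secondary index map on relative K-homology. arXiv:2610.09812.

\bibitem{Me} R. B. Melrose. \emph{The Atiyah--Patodi--Singer index theorem}. A K Peters, 1993.

\bibitem{Mo} B. Monthubert. Groupoids and pseudodifferential calculus on manifolds with corners. \emph{J. Funct. Anal.} 199 (2003), 243--286.

\bibitem{PS} P. Piazza and T. Schick. Rho-classes, index theory and Stolz' positive scalar curvature sequence. \emph{J. Topol.} 7 (2014), 965--1004.

\bibitem{PZ} P. Piazza and V. F. Zenobi. Singular spaces, groupoids and metrics of positive scalar curvature. arXiv:1803.02697.

\bibitem{Re} J. Renault. \emph{A groupoid approach to C*-algebras}. Lecture Notes in Mathematics 793, Springer, 1980.

\bibitem{Sk} G. Skandalis. Exact sequences for the Kasparov groups of graded algebras. \emph{Canad. J. Math.} 37 (1985), 193--216.

\bibitem{XY} Z. Xie and G. Yu. Positive scalar curvature, higher rho invariants and localization algebras. \emph{Adv. Math.} 262 (2014), 823--866.

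\bibitem{Ze} R. Zeidler. Positive scalar curvature and product formulas for secondary index invariants. \emph{J. Topol.} 9 (2016), 687--724.

\bibitem{Z} V. F. Zenobi. Adiabatic groupoid and secondary invariants in K-theory. \emph{Adv. Math.} 347 (2019), 940--1001; arXiv:1609.08015.

\end{thebibliography}
\end{document}
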